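\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{defin}[theorem]{Definition}}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dP}{\check{\Pbb}^2}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\ord}{ord}

\title[Plane curves with the same inflection lines]
{Plane curves with the same inflection lines ---\\
on a question of Pacini and Testa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general smooth complex plane curve of any degree $d\ge 3$
is determined by its inflection lines. This was known for $d=3,4$. The
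same holds for a general nodal curve of any degree and genus, with exactly
two exceptions. For smooth curves of degree $d\ge 13$, any
$\lfloor d^2/4\rfloor+2d$ of the lines suffice, which is optimal up to
$O(d)$.

The word `general' cannot be omitted: we exhibit two smooth quartics with
the same 24 inflection lines.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a smooth complex plane curve of degree $d\ge 3$. It has
$3d(d-2)$ inflection lines, counted with multiplicity. Suppose that these
lines are drawn, and that the curve and the points of contact are then
erased. Can $X$ be recovered? We show that the answer is yes for a general
curve of every degree, and no for certain special curves.

The question was raised by Pacini and Testa \cite{PT1}. Its model is the
theorem of Caporaso and Sernesi that a general quartic is determined by
its bitangents \cite{CS1}, which was extended to all smooth quartics by
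Lehavi \cite{Le} and to general canonical curves in \cite{CS2}. Pacini and
Testa gave a positive answer for all smooth cubics \cite{PT1}, for smooth
quartics with at least eight hyperinflection points \cite{PT2}, and
finally for general quartics \cite{PT3}. To our knowledge no degree
$d\ge5$ has been settled for general curves, and the only known smooth
curves not determined by their inflection lines live in positive
characteristic \cite{PT2}. A comparison of methods is given in
\S\ref{compare}.

We treat the problem for nodal curves of arbitrary degree and genus. A
general such curve turns out to be determined by its inflection lines
unless it is a rational cubic or a rational quartic
(Theorem~\ref{main}). For smooth curves we also ask how many of the lines
are needed. About one in twelve is enough: up to $d(d+3)/4$ inflection
lines can be prescribed generically, while for $d\ge13$ any
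$\lfloor d^2/4\rfloor+2d$ of them determine a general curve
(Theorem~\ref{few}). In the opposite direction, two distinct smooth
complex quartics can have the same inflection lines
(Proposition~\ref{pair}). This answers negatively the question, stated as
open in \cite{PT2}, of whether every smooth curve can be recovered.

Our starting point is the principle, due in Hodge theory to Carlson and
Griffiths \cite{CG} and Donagi \cite{Do}, that a map is generically
injective if a point can be recovered from its image together with the
image of the differential. For inflection lines, the image of the
differential is a linear system on $X$, known only through its first-order
jets at the flexes. The main step is to locate the points of contact from
these jets, which we do by means of the second Gaussian map.

The differential and the Gaussian map are discussed in \S\ref{prelim}.
The reconstruction is carried out in \S\ref{recover}, and the number of
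lines is reduced in \S\ref{number}. The exceptional curves are treated in
\S\ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{}\label{notation}
The ground field is $\Cbb$. For $d\ge3$ and
$0\le g\le\binom{d-1}2$, let $V_{d,g}$ be the Severi variety of
irreducible nodal plane curves of degree $d$ and geometric genus $g$. For
the largest value of $g$ this is the space of smooth curves.

Given $X\in V_{d,g}$, let $f:C\to\Pbb^2$ be its normalization, $K$ the
canonical bundle of $C$, and $H=f^*\cO(1)$. Tensor products of line
bundles are written by juxtaposition. The space $\Lambda$ of linear forms
on $\Pbb^2$ is viewed inside $H^0(H)$. The map $f$ is an immersion, with
normal bundle
$$N\cong KH^3,\qquad \deg N=3d+2g-2.$$
The variety $V_{d,g}$ is smooth of dimension $n=3d+g-1$, with tangent
space $H^0(N)$ at $X$ (see \cite{HM}), and it is irreducible \cite{H2}.

A point $p\in C$ is a {\em flex\/} if the corresponding branch meets its
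tangent line to order at least~$3$. The tangent line is then an {\em
inflection line,\/} and the flex is {\em simple\/} if the order is
exactly~$3$. The flexes form the divisor $Z\in|K^3H^3|$ of the Wronskian
of $\Lambda$, of degree
$$\kappa=3d+6g-6.$$

\subsection{}\label{teaser}
It is useful to keep in mind what can go wrong. The two quartics
\begin{equation}\label{quartics}
2(x^4+y^4+z^4)+(-15\pm3\sqrt{33})\,(x^2y^2+y^2z^2+z^2x^2)=0
\end{equation}
are smooth. For both, the inflection lines are the 24 lines
$ux+vy+wz=0$ such that $u^2,v^2,w^2$ are the three roots of
$$\theta^3-4\theta^2+20\theta-4,$$
in some order. This is verified in \S\ref{exsmooth}.

\subsection{}
We begin by differentiating an inflection line. The tangent space to the
dual plane $\dP$ at a line $L$ is $\Theta_L=H^0(L,N_{L/\Pbb^2})$. As
$N_{L/\Pbb^2}$ has degree~$1$, the points of $L$ correspond bijectively to
the one-dimensional subspaces of $\Theta_L$: a point corresponds to the
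sections vanishing there.

If $A$ is a line bundle on $C$ and $p\in C$, the {\em socle\/} of the
two-dimensional space $A|_{2p}$ is the kernel of $A|_{2p}\to A|_p$.

\begin{lemma}\label{diff}
Let $p$ be a simple flex, with inflection line $L$. There is an
isomorphism $\Theta_L\cong N|_{2p}$ with the following properties.
\begin{enumerate}
\item The derivative of $L$ in the direction $\sigma\in H^0(N)$ is
$\sigma|_{2p}$.
\item The socle of $N|_{2p}$ corresponds to the point $f(p)\in L$.
\item An element of $\Theta_L\otimes\Lambda$ maps to zero in $NH|_{2p}$ if
and only if its image in $H^0(L,N_{L/\Pbb^2}(1))$ vanishes doubly at
$f(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine coordinates in which $L$ is $y=0$ and the branch is
$y=h(x)=cx^3+\cdots$, with $c\ne0$. Trivialize both normal bundles by
$\partial/\partial y$. Then $\Theta_L$ consists of the polynomials
$\alpha+\beta x$, and we identify it with $N|_{2p}=\Cbb[x]/(x^2)$. Part
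(2) is clear. Part (3) holds because $u(x,h(x))\equiv u(x,0)$ modulo $x^2$
for every $u\in\Lambda$.

In a family $y=h(x)+t\sigma(x)+O(t^2)$ the flex has abscissa $O(t)$, since
$h'''(0)\ne0$. As $h$ and $h'$ are $O(t^2)$ there, the inflection line is
$$y=t\,(\sigma(0)+\sigma'(0)x)+O(t^2).$$
This proves (1).
\end{proof}

\subsection{}\label{dense}
Let $U\subset V_{d,g}$ be the open set of curves with $\kappa$ distinct
inflection lines. All flexes of such a curve are simple.

The set $U$ is dense. Indeed, $H^1(N(-\Delta))=0$ for every divisor
$\Delta$ of degree~$4$, so $H^0(N)\to N|_\Delta$ is onto when $\Delta$ is
effective. Write the universal family locally as $y=h(x,b)$, with
$b\in V_{d,g}$. Taking $\Delta=4p$ shows that the equations
$h_{xx}=h_{xxx}=0$ define a locus of codimension~$2$ in the total space.
Hence a general curve has only simple flexes. Taking $\Delta=2p+2q$ and
using Lemma~\ref{diff} shows that the lines at two different simple flexes
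move independently, so they are in general distinct.

\subsection{}\label{marked}
Fix $k\le\kappa$. A {\em marked curve\/} is a curve $X\in U$ together with
$k$ distinct flexes $p_1,\dots,p_k$. We write $L_1,\dots,L_k$ for the
inflection lines, and $D=p_1+\dots+p_k$. Marked curves are parametrized by
a finite \'etale cover $\cF_k$ of $U$. By Lemma~\ref{diff}, the
differential of
$$\varphi:\cF_k\to(\dP)^k,\qquad (X;p_1,\dots,p_k)\mapsto(L_1,\dots,L_k)$$
is the restriction map
\begin{equation}\label{restr}
H^0(N)\longrightarrow N|_{2D}=\bigoplus_i\Theta_{L_i}.
\end{equation}
Its kernel is $H^0(N(-2D))$. We denote its image by $W$.

\begin{defin}
Two marked curves are {\em in contact\/} if they have the same lines
$L_1,\dots,L_k$ and the same subspace $W\subset\bigoplus_i\Theta_{L_i}$.
\end{defin}

Objects attached to the second of two curves will carry a prime. The
definition says nothing about the points $f(p_i)$ and $f'(p_i')$ of $L_i$.

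\begin{lemma}\label{reduction}
Let $U_0\subset U$ be a dense open set. Assume that $H^0(N(-2D))=0$ for
all marked curves over $U_0$, and that $X=X'$ whenever two marked curves
over $U_0$ are in contact. Then a general $X\in V_{d,g}$ has fewer than
$k$ inflection lines in common with any other member of $V_{d,g}$.
\end{lemma}

\begin{proof}
Let $\cF$ be the part of $\cF_k$ over $U_0$. The map $\varphi$ is an
immersion on $\cF$, so the closure $Y$ of $\varphi(\cF)$ has pure
dimension $n$. Every curve has finitely many inflection lines, so the
$k$-tuples of inflection lines of curves in $V_{d,g}\smallsetminus U_0$
lie in a closed set of dimension less than $n$. Let $Y_0$ be the union of
this set with the singular locus of $Y$. Then
$\cF\cap\varphi^{-1}(Y_0)$ has dimension less than $n$, and a general $X$
has no marking in it.

Suppose that such an $X$ shares $k$ inflection lines with $X'$. The
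$k$-tuple of these lines lies outside $Y_0$. Hence $X'\in U_0$, and the
$k$-tuple is a smooth point of $Y$. Both $W$ and $W'$ are $n$-dimensional
subspaces of the tangent space to $Y$ at this point. Thus $W=W'$, and
$X=X'$.
\end{proof}

\subsection{}\label{dual}
The annihilator of $W$ is also a complete linear system on $C$. This is a
form of Gale duality (cf.~\cite{EP}). Set
$$M=KN^{-1}(2D)\cong H^{-3}(2D),\qquad \deg M=2k-3d.$$
The residue pairing identifies $M|_{2p_i}$ with the dual of $N|_{2p_i}$,
hence with $\Theta_{L_i}^*$. The two socles annihilate each other. Since
$H^0(H^{-3})=0$, there is an exact sequence
$$0\to H^0(M)\to M|_{2D}\to H^1(KN^{-1})=H^0(N)^*,$$
in which the last map is the transpose of \eqref{restr}. Therefore
$$H^0(M)=W^\perp\subset\bigoplus_i\Theta_{L_i}^*.$$
In particular, for two marked curves in contact the spaces $H^0(M)$ and
$H^0(M')$ are identified, compatibly with their maps to each
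$\Theta_{L_i}^*$.

\subsection{}\label{gauss}
Our main tool is the second Gaussian map (cf.~\cite{Wa}, \cite{BEL}). For
a line bundle $A$ on $C$, let $I_2(A)$ be the kernel of
$\Sym^2H^0(A)\to H^0(A^2)$. Using dots for derivatives in a local
coordinate $x$ and a local trivialization, define
$$\mu_A:I_2(A)\to H^0(K^2A^2),\qquad
\sum s_\alpha\cdot t_\alpha\mapsto
\sum\dot s_\alpha\dot t_\alpha\,(dx)^2.$$
This is independent of the choices, because $\sum s_\alpha t_\alpha$ and
its derivative vanish. For the same reason, if $x$ is centered at $p$ and
$e\in A|_{2p}$ is the class of $x$, then
\begin{equation}\label{local}
Q\in I_2(A)\quad\text{has image}\quad\mu_A(Q)(p)\,e^2
\quad\text{in }\Sym^2(A|_{2p}).
\end{equation}
Note that $e$ spans the socle.

Write $\Wr(s,t)=(s\dot t-t\dot s)\,dx$ for the Wronskian of two sections
of a line bundle. The following computation on quadrics of rank at most
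four is standard (cf.~\cite{CF}).

\begin{lemma}\label{rankfour}
Let $B$ and $P$ be line bundles, let $a,b\in H^0(B)$, and let
$u,v,u_1,v_1\in H^0(P)$.
\begin{enumerate}
\item The image of $\mu_{BP}$ contains $\Wr(a,b)\Wr(u,v)$.
\item The image of $\mu_{BP^2}$ contains $ab\Wr(u_1,v_1)\Wr(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply $\mu_{BP}$ to $(av)\cdot(bu)-(au)\cdot(bv)$. Part (2)
follows from (1) and the identity
$\Wr(au_1,bv_1)-\Wr(av_1,bu_1)=2ab\Wr(u_1,v_1)$.
\end{proof}

We will combine this with the theorem of Castelnuovo and Mumford
\cite{Mu}: if $\deg B\ge2g+1$, then $\Sym^2H^0(B)\to H^0(B^2)$ is onto.

\section{Recovering a curve from its inflection lines}\label{recover}

\subsection{}
For general curves the problem has the following answer.

\begin{theorem}\label{main}
Let $d\ge3$ and $0\le g\le\binom{d-1}2$, and let $X$ be a general member
of $V_{d,g}$.
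\begin{itemize}
\item If $(d,g)\ne(3,0),(4,0)$, then no other member of $V_{d,g}$ has the
same set of inflection lines as $X$.
\item If $g\ge2$, then $X$ has fewer than $3d+2g$ inflection lines in
common with any other member of $V_{d,g}$.
\item If $(d,g)=(3,0)$ or $(4,0)$, then some other member of $V_{d,g}$ has
the same inflection lines as $X$.
\end{itemize}
\end{theorem}

In particular, a general smooth curve of degree $d\ge4$ is determined
among smooth curves of that degree by any $d^2+2$ of its inflection lines.

\subsection{}
By Lemma~\ref{reduction}, we have to compare two marked curves in contact.
In \S\ref{points} we give a criterion for their flexes to be at the same
points of the plane. In \S\ref{curves} we show that the curves then
coincide. The cases $g\ge2$, $g=1$ and $g=0$ are completed in
\S\S\ref{genus2}--\ref{genus0}. The two exceptions are examples, and are
left to \S\ref{exrational}.

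\subsection{}\label{points}
Consider the following conditions on a marked curve and a line bundle $A$
on $C$.
\begin{itemize}
\item[(G)] The composition of $\mu_A$ with the restriction
$H^0(K^2A^2)\to K^2A^2|_D$ is onto.
\item[(CB)] For each $i$, every section of $A^2$ vanishing on $2(D-p_i)$
vanishes at $p_i$.
\end{itemize}
The second is a condition of Cayley--Bacharach type.

\begin{prop}\label{key}
Consider two marked curves in contact, for which \eqref{restr} is
injective. Let $(A,A')$ be either $(N,N')$ or $(M,M')$. If $A$ satisfies
{\rm(G)} and $A'$ satisfies {\rm(CB)}, then $f(p_i)=f'(p_i')$ for all $i$.
\end{prop}

\begin{proof}
Let $E_j$ be $\Theta_{L_j}$ in the first case and $\Theta_{L_j}^*$ in the
second, so that $A|_{2p_j}=E_j=A'|_{2p_j'}$. Both $H^0(A)$ and $H^0(A')$
are identified with the same subspace $\Omega$ of $\bigoplus E_j$, namely
$W$ or $W^\perp$.

Fix $i$, and let $e\in E_i$ span the socle of $A|_{2p_i}$. By (G) and
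\eqref{local}, there is an element $Q\in\Sym^2\Omega$ whose image in
$\Sym^2E_j$ is $e^2$ for $j=i$ and zero for $j\ne i$.

Now view $Q$ on the second curve, and let $s$ be its image in
$H^0(A'^2)$. The restriction of $s$ to $2p_j'$ is the image of $Q$ under
$$\Sym^2\Omega\to\Sym^2E_j\to A'^2|_{2p_j'}.$$
Hence $s$ vanishes on $2(D'-p_i')$, and $s(p_i')=0$ by (CB). But $s(p_i')$
is the square of the image of $e$ in $A'|_{p_i'}$. So $e$ also spans the
socle of $A'|_{2p_i'}$. By Lemma~\ref{diff}(2) and \S\ref{dual}, the socle
determines the point of contact.
\end{proof}

\subsection{}\label{curves}
Once the points of contact agree, a numerical hypothesis finishes the
argument.

\begin{lemma}\label{finish}
Consider two marked curves in contact, with $f(p_i)=f'(p_i')$ for all $i$.
Then $X=X'$ in each of the following cases:
\begin{enumerate}
\item $2k>4d+2g-2$;
\item $3k>d^2$;
\item $X$ is smooth and $H^0(N(-2D))=0$.
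\end{enumerate}
\end{lemma}

\begin{proof}
The branches at $p_i$ and $p_i'$ both meet $L_i$ to order $3$ at the same
point, so they meet each other to order at least $3$. The equation of $X'$
therefore pulls back to a section of $H^d$ on $C$ vanishing on $3D$. In
case (2) this section is zero for degree reasons. In case (3) it is zero
because $N\cong H^d$. Either way $X=X'$.

In case (1) the map \eqref{restr} is injective for both curves, and the
equality $W=W'$ gives an isomorphism $\iota:H^0(N)\to H^0(N')$. Let
$a\in H^0(NH^{-1})$ and $u,v\in\Lambda$. On $C$ we have
$(au)v-(av)u=0$. By Lemma~\ref{diff}(3), applied to both curves, the
section $\iota(au)v-\iota(av)u$ of $N'H'$ vanishes on $2D'$. As
$\deg N'H'=4d+2g-2<2k$, we obtain
$$\iota(au)\,v=\iota(av)\,u\quad\text{on }C'.$$

Suppose that $q\in C'$ and $f'(q)\notin X$. Let $u_1,u_2$ span the linear
forms vanishing at $f'(q)$. Choosing $v$ nonzero at $f'(q)$, we see that
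$\iota(au_1)$ and $\iota(au_2)$ vanish at $q$ for every $a$. The sections
$u_1,u_2$ have no common zero on $C$, and $H^1(NH^{-2})=H^1(KH)=0$. The
Koszul sequence then gives
$$H^0(N)=u_1H^0(NH^{-1})+u_2H^0(NH^{-1}).$$
Thus $q$ is a base point of $N'$, which is impossible since
$\deg N'\ge2g$. Hence $X'\subset X$, and the curves are equal.
\end{proof}

\subsection{}\label{genus2}
In genus at least $2$ we apply Proposition~\ref{key} to the normal bundle.

\begin{lemma}\label{surj}
If $g\ge2$, then $\mu_N$ is onto, and $N$ satisfies {\rm(G)} for every
marking.
\end{lemma}

\begin{proof}
Let $J\subset H^0(KH^2)$ be spanned by the Wronskians of pairs of linear
forms. Write $N=(KH)H^2$, and note that $\deg KH\ge2g+1$. By
Lemma~\ref{rankfour}(2) and the Castelnuovo--Mumford theorem, the image of
$\mu_N$ contains $H^0(K^2H^2)\cdot J\cdot J$.

Let $\mathcal P$ be the bundle of first-order jets of sections of $H$. It
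is an extension of $H$ by $KH$. Since $f$ is an immersion,
$\Lambda\otimes\cO_C\to\mathcal P$ is onto, with kernel $K^{-1}H^{-2}$. So
the Wronskian map $\bigwedge^2\Lambda\otimes\cO_C\to KH^2$ is onto, with
kernel $\mathcal P\otimes K^{-1}H^{-2}$, an extension of $K^{-1}H^{-1}$ by
$H^{-1}$. It follows that
$$H^0(G)\cdot J=H^0(GKH^2)$$
for every line bundle $G$ with $H^1(GH^{-1})=H^1(GK^{-1}H^{-1})=0$. This
applies to $G=K^2H^2$, and then to $G=K^3H^4$. Hence the image of $\mu_N$
is $H^0(K^4H^6)=H^0(K^2N^2)$.

Finally, $H^1(K^2N^2(-Z))=H^1(KH^3)=0$. So $H^0(K^2N^2)$ maps onto
$K^2N^2|_Z$, and {\em a fortiori\/} onto $K^2N^2|_D$.
\end{proof}

Take $k=3d+2g$, which is at most $\kappa$ because $g\ge2$. Since
$k-1>\deg N$, the map \eqref{restr} is injective, and a section of $N^2$
vanishing on $2(D-p_i)$ is zero. Thus $N$ satisfies both (G) and (CB).
Proposition~\ref{key} and Lemma~\ref{finish}(1) show that two marked
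curves in contact coincide. Lemma~\ref{reduction}, with $U_0=U$, now
proves Theorem~\ref{main} for $g\ge2$.

\subsection{}\label{genus1}
Let $g=1$. For $d=3$ the statement follows from \cite[Theorem~2]{PT1}: the
dual of a smooth complex cubic is the only integral sextic with cusps at
the nine points of $\dP$ given by the inflection lines.

Assume $d\ge4$, and take $k=3d-2$. We use the bundle $M$, which has degree
$3d-4\ge8$. Condition (CB) holds because $M^2(-2D+2p_i)$ has degree $-2$.

To check (G), trivialize $K$ and let $P$ be a line bundle of degree~$2$.
The Wronskian of a basis of $H^0(P)$ has divisor $R_P\in|P^2|$, consisting
of the four points $x$ with $\cO(2x)\cong P$. As $\deg MP^{-2}\ge4$,
Lemma~\ref{rankfour}(2) and the Castelnuovo--Mumford theorem show that the
image of $\mu_M$ contains $H^0(M^2(-2R_P))$. Let $P_1$ be a second,
general, bundle of degree~$2$. Then $R_P$ and $R_{P_1}$ are disjoint, and
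$M^2(-2R_P-2R_{P_1})$ is nontrivial of nonnegative degree, hence
nonspecial. Therefore
$$H^0(M^2)=H^0(M^2(-2R_P))+H^0(M^2(-2R_{P_1})),$$
and $\mu_M$ is onto. Since $\deg M^2(-D)=3d-6>0$, condition (G) follows.

We have $2k>4d>\deg N$. So Proposition~\ref{key}, Lemma~\ref{finish}(1)
and Lemma~\ref{reduction} apply as before.

\subsection{}\label{genus0}
Let $g=0$ and $d\ge5$, and take $k=\kappa=3d-6$. Then $2k>\deg N$, so
\eqref{restr} is injective. Consider two marked curves in contact. They
remain in contact if we forget some of the marked flexes. Retain any
$$k_1=\lceil 3d/2\rceil+1$$
of them, noting that $9\le k_1\le\kappa$. For this smaller marking the
bundle $M$ has degree $m=2k_1-3d\in\{2,3\}$, and the space
$\Omega=H^0(M)=H^0(M')$ has dimension $m+1$.

Define a map from $C\cong\Pbb^1$ to the Grassmannian of subspaces of
codimension $2$ in $\Omega$ by
$$\gamma(x)=H^0(M(-2x)),$$
and define $\gamma'$ in the same way. At a retained flex, $\gamma(p_i)$
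and $\gamma'(p_i')$ both equal the kernel of $\Omega\to\Theta_{L_i}^*$.

In Pl\"ucker coordinates $\gamma$ is given by Wronskians, and these span
$H^0(KM^2)$, as one sees on monomials. Hence $\gamma$ and $\gamma'$ are
embeddings onto rational normal curves of degree $r=2m-2\le4$. These have
at least $9>r+3$ points in common. So they span the same $\Pbb^r$, and
they coincide, since a rational normal curve of degree $r$ is determined
by $r+3$ of its points.

The tangent line to this curve at $\gamma(x)$ is spanned by a homomorphism
$$\gamma(x)\to\Omega/\gamma(x)=M|_{2x}.$$
Differentiating $(t-x)^2q(t)$ with respect to $x$ shows that the image of
this homomorphism is the socle. Thus the socles of $M|_{2p_i}$ and
$M'|_{2p_i'}$ agree, and $f(p_i)=f'(p_i')$.

Any flex can be among those retained, so this equality holds for all
$i\le\kappa$. Now $X=X'$ by Lemma~\ref{finish}(1) if $d\ge6$, and by
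Lemma~\ref{finish}(2) if $d=5$. With Lemma~\ref{reduction}, this completes
the proof of the first two assertions of Theorem~\ref{main}.

\subsection{}\label{compare}
The proofs in \cite{CS1}, \cite{PT1} and \cite{PT3} for general quartics
are by degeneration. One finds a special curve that can be reconstructed,
and shows that the property spreads to nearby curves. This requires
control of all the singular curves that could have the same limiting
configuration of lines. In \cite{PT3} the control comes from the
contravariants of degrees $4$ and $6$, whose common zeros are the
inflection lines of a quartic.

In the argument above a competing curve is automatically general, by
Lemma~\ref{reduction}, so its degenerations never have to be studied. In
exchange, we obtain no uniqueness statement for any particular curve, as
\cite{PT1} and \cite{PT2} do. The curves \eqref{quartics} show that
something must be lost here. By \S\ref{genus2} they are not in contact, so
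they correspond to two branches of the image of $\varphi$, with different
tangent spaces, through one point.

The theorem of \cite{PT3} holds over any algebraically closed field of
characteristic different from $2$ and $3$. So does ours for the full set
of inflection lines of a general smooth curve of degree $d\ge4$. Indeed,
the arguments of \S\ref{prelim} and \S\S\ref{points}--\ref{genus2} divide
only by $2$ and $3$, with \'etale coordinates in place of analytic ones.
The one other use of characteristic zero is the finiteness of the set of
flexes of curves outside $U_0=U$ in Lemma~\ref{reduction}. It is not
needed here, because a curve with the same set of inflection lines as a
member of $U$ lies in $U$.

\section{The number of lines that are needed}\label{number}

\subsection{}
In this section $X=C$ is smooth of degree $d\ge4$. Thus
$$K=H^{d-3},\quad N=H^d,\quad n=\tfrac12d(d+3),\quad\kappa=3d(d-2).$$
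Each line depends on two parameters, so at least $n/2$ lines are needed to
determine a curve. This count is asymptotically correct.

\begin{theorem}\label{few}
Let $d\ge4$.
\begin{itemize}
\item If $k\le d(d+3)/4$, then $k$ general lines are inflection lines of a
smooth curve of degree $d$. If the inequality is strict, then any $k$
inflection lines of a general curve are shared by infinitely many other
smooth curves of degree $d$.
\item If $d\ge13$ and $k=\lfloor d^2/4\rfloor+2d$, then a general smooth
curve of degree $d$ is the only one having any given $k$ of its inflection
lines as inflection lines.
\end{itemize}
\end{theorem}

For example, a general curve of degree $20$ has $1080$ inflection lines.
Any $140$ of them determine it, and no $114$ do.

For the second part we apply Proposition~\ref{key} to $M$. Condition (CB)
is obtained in \S\ref{greedy} by choosing flexes one at a time. Condition
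(G) is obtained in \S\ref{cyclic} by letting the flexes collide on a
cyclic cover of a line. The two conditions can be combined because
$\cF_k$ is irreducible. This follows from Harris's theorem that, for
$d\ge4$, the monodromy group of the flexes of smooth plane curves of
degree $d$ is the full symmetric group (\cite{H1}; see also \cite{Ku}).

\subsection{}\label{greedy}
The next lemma rests on the fact that a Wronskian of small degree cannot
vanish at all the flexes.

\begin{lemma}\label{choice}
Every $X\in U$ has a marking with $k$ flexes such that
\begin{enumerate}
\item $H^1(H^d(-2D))=0$, provided $2k\le d(d+3)/2$;
\item $H^1(H^{d+3}(-2D-2p_1))=0$, provided $k\ge1$ and
$2k+2\le d(d+9)/2$.
\end{enumerate}
The markings in the two statements may be different.
\end{lemma}

\begin{proof}
Note that $2g-2=d^2-3d$ and $h^0(H^{d+3})=d(d+9)/2$. Suppose that $j<k$
flexes have been chosen so that the corresponding bundle $A_j$ is
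nonspecial. In (1) we start from $A_0=H^d$. In (2) we start from
$A_1=H^{d+3}(-4p_1)$, with $p_1$ any flex. We need a new flex $q$ such
that $A_j(-2q)$ is nonspecial.

The hypothesis on $k$ gives $h^0(A_j)\ge2$. The Wronskian of two
independent sections is a nonzero section of $KA_j^2$. If
\begin{equation}\label{small}
\deg KA_j^2<\kappa-j,
\end{equation}
it is nonzero at some new flex $q$. Then $H^0(A_j)\to A_j|_{2q}$ is onto,
and $A_j(-2q)$ is nonspecial.

In (1) we have $\deg KA_j^2=3d^2-3d-4j$, so \eqref{small} holds for $j>d$.
For $j\le d$ any $q$ will do, as $\deg A_j(-2q)\ge d^2-2d-2>2g-2$.

In (2) we have $\deg KA_j^2=3d^2+3d-4j-4$, so \eqref{small} holds for
$j\ge3d-1$. For $j\le3d-2$ we have $\deg A_j(-2q)\ge2g-2$, and this bundle
is special only if it is isomorphic to $K$. That happens for at most one
$q$, since $C$ is not hyperelliptic.
\end{proof}

By part (1), if $2k\le n$ then \eqref{restr} is onto at some point of
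$\cF_k$, so $\varphi$ is dominant. If $2k<n$, every nonempty fiber of
$\varphi$ has positive dimension. This proves the first assertion of
Theorem~\ref{few}. Part (2) is used as follows.

\begin{lemma}\label{cayley}
If $2k+2\le d(d+9)/2$, then $M$ satisfies {\rm(CB)} for a general point of
$\cF_k$.
\end{lemma}

\begin{proof}
We have $NM^{-1}=H^{d+3}(-2D)$. By Lemma~\ref{choice}(2), semicontinuity,
and the irreducibility of $\cF_k$, a general marked curve satisfies
$H^1(NM^{-1}(-2p_i))=0$ for all $i$. So
$H^0(NM^{-1})\to NM^{-1}|_{2p_i}$ is onto.

Let $s\in H^0(M^2)$ vanish on $2(D-p_i)$, and let $\tau\in H^0(NM^{-1})$.
The product $s\tau$ is a section of $NM=K(2D)$, that is, a meromorphic
differential. Its only possible pole is $p_i$, so its residue there is
zero. As $\tau|_{2p_i}$ is arbitrary, $s$ vanishes on $2p_i$.
\end{proof}

\subsection{}\label{cyclic}
From now on $d\ge13$ and $k=\lfloor d^2/4\rfloor+2d$. For an effective
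divisor $D$ of degree $k$ on a smooth plane curve of degree $d$, not
necessarily reduced, set $B=H^{-4}(2D)$ and $M=BH$. Consider the map
$$\psi:\textstyle\bigwedge^2H^0(B)\otimes\bigwedge^2\Lambda\to K^2M^2|_D,
\qquad(a\wedge b)\otimes(u\wedge v)\mapsto\Wr(a,b)\Wr(u,v)|_D.$$
If $D$ comes from a marking and $\psi$ is onto, then $M$ satisfies (G), by
Lemma~\ref{rankfour}(1).

Let $C_0$ be the smooth curve
$$z^d=\ell_1\cdots\ell_d,\qquad \ell_j=x-x_jy,$$
where the $x_j\in\Cbb$ are distinct. Let $P_j=(x_j:1:0)$. The divisor of
$\ell_j$ on $C_0$ is $dP_j$, and the divisor of $z$ is $\sum P_j$. Thus
$P_j$ has multiplicity $d-2$ in the divisor of flexes. Set
$$m_j=\lfloor j/2\rfloor+2,\qquad D_0=\sum_{j=1}^dm_jP_j.$$
Then $\deg D_0=k$, and
$$2m_j\ge j+3,\qquad 2\le m_j\le\tfrac d2+2<\tfrac{2d}3.$$
The last inequality is where we need $d\ge13$. In particular
$m_j\le d-2$.

\begin{lemma}\label{model}
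For the pair $(C_0,D_0)$ we have $H^1(B)=0$, and $\psi$ is onto.
\end{lemma}

\begin{proof}
We will use the identity $\sum_{i=0}^{d-1}\lfloor(b+i)/d\rfloor=b$, valid
for $b\in\Zbb$.

The space $H^1(B)$ is dual to $H^0(H^{d+1}(-2D_0))$. A section of
$H^{d+1}$ can be written as $\sum_{a=0}^{d-1}z^aG_a(x,y)$, with
$\deg G_a=d+1-a$. At each $P_j$ the orders of the nonzero terms are
distinct modulo $d$. So if the sum vanishes on $2D_0$, each term does.
Then $G_a$ is divisible by $\ell_j$ at least
$$\left\lceil\frac{2m_j-a}d\right\rceil\ge
\left\lfloor\frac{j+2+d-a}d\right\rfloor$$
times. The right-hand sides add up to $d+3-a>\deg G_a$. Hence $G_a=0$, and
$H^1(B)=0$.

Next we construct sections of $B$. For $a\in\Zbb$, the integer
$$\nu_a=\sum_j\left\lfloor\frac{2m_j+a}d\right\rfloor-a-4$$
is nonnegative, since $2m_j\ge j+3$. The expression
$$s_a=y^{\nu_a}z^a\prod_j\ell_j^{-\lfloor(2m_j+a)/d\rfloor}$$
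is homogeneous of degree $-4$. It defines a regular section of $B$, whose
order at $P_j$ is the remainder of $2m_j+a$ modulo $d$.

Fix $j$ and $h$ with $1\le h\le m_j$. There is at most one $i\ne j$ with
$2m_i\equiv2m_j$ modulo $d$. Indeed, either $m_i=m_j$, and each value is
taken at most twice; or $d$ is even and $\{i,j\}=\{1,d\}$, and then the
values $m_1$ and $m_d$ are taken only once. Let $\ell=\ell_i$ if such an
$i$ exists, and $\ell=y$ otherwise. With $a=-2m_j$, set
$$\tau_{j,h}=\Wr(s_a,s_{a+h})\Wr(\ell,z).$$
We claim that
\begin{equation}\label{orders}
\ord_{P_j}\tau_{j,h}=h-1,\qquad
\ord_{P_i}\tau_{j,h}\ge\min(h,m_i)\quad\text{for }i\ne j.
\end{equation}

The Wronskian of sections of orders $\alpha,\beta$ has order at least
$\alpha+\beta-1$, with equality if $\alpha\ne\beta$. At $P_j$ the sections
$s_a,s_{a+h}$ have orders $0,h$, and $\ell,z$ have orders $0,1$. This
gives the first part of \eqref{orders}.

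For $i\ne j$, let $\rho=\ord_{P_i}s_a$, the remainder of $2(m_i-m_j)$
modulo $d$. There are three cases.
\begin{itemize}
\item If $\rho=0$, then $\ell=\ell_i$, and $\Wr(\ell,z)$ has order
$d\ge h$ at $P_i$.
\item If $\rho>0$ and $\rho+h<d$, then $\Wr(s_a,s_{a+h})$ has order
$2\rho+h-1\ge h$.
\item If $\rho+h\ge d$, then $\Wr(s_a,s_{a+h})$ has order at least
$\rho-1$, and it suffices to show that $\rho>m_i$.
\end{itemize}
In the last case, suppose on the contrary that $\rho\le m_i$. Then
$$d-m_j\le\rho\le m_i.$$
If $m_i>m_j$, then $\rho=2(m_i-m_j)$, and so
$2m_i\ge d+m_j\ge2d-m_i$. If $m_i<m_j$, then $\rho=d-2(m_j-m_i)$, and so
$2m_j\ge d+m_i\ge2d-m_j$. Either way one of $m_i,m_j$ is at least $2d/3$,
a contradiction. This proves \eqref{orders}.

Take a nontrivial linear combination of the $\tau_{j,h}$, and choose a
term with nonzero coefficient for which $h$ is minimal. By \eqref{orders},
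this term has order $h-1<m_j$ at $P_j$, and all the others have order at
least $h$ there. So the combination does not vanish on $D_0$. The $k$
sections $\tau_{j,h}$ thus restrict to a basis of $K^2M^2|_{D_0}$.
\end{proof}

\subsection{}
We can now prove the second assertion of Theorem~\ref{few}. Choose a
family of smooth curves $C_t$ over a disc, with central fiber $C_0$ and
with $C_t\in U$ for $t\ne0$. After a base change the flexes are given by
sections, of which exactly $d-2$ pass through each $P_j$. Selecting $m_j$
of these for each $j$, we obtain markings $D_t$ with limit $D_0$.

By Lemma~\ref{model}, we have $H^1(B)=0$ for small $t$. The spaces
$H^0(B)$ therefore form a vector bundle over a neighborhood of $t=0$, and
$\psi$ remains onto. These two conditions are Zariski open on $\cF_k$, so
they hold on a dense open set. On this set $M$ satisfies (G). Moreover
$H^0(N(-2D))=0$, because this space embeds in
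$H^0(H^{d+1}(-2D))=H^1(B)^*$.

Since $2k+2\le d^2/2+4d+2\le d(d+9)/2$, Lemma~\ref{cayley} shows that $M$
also satisfies (CB) on a dense open set. As $\cF_k$ is finite over $U$,
there is a dense open $U_0\subset U$ over which all of these conditions
hold for every marking. Two marked curves over $U_0$ that are in contact
coincide, by Proposition~\ref{key} and Lemma~\ref{finish}(3). The
assertion follows from Lemma~\ref{reduction}.\qed

\section{Examples}\label{examples}

\subsection{}
Both of our examples are quartics. Following \cite{PT3}, we compute their
inflection lines from the classical invariants
$$S=c_0c_4-4c_1c_3+3c_2^2,\qquad
T=c_0c_2c_4+2c_1c_2c_3-c_0c_3^2-c_1^2c_4-c_2^3$$
of the binary form $\sum\binom4ic_ix^{4-i}y^i$. A nonzero form has a root
of multiplicity at least $3$ exactly when $S=T=0$.

\subsection{}\label{exsmooth}
We first verify the claim made in \S\ref{teaser}.

\begin{prop}\label{pair}
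The two quartics \eqref{quartics} are smooth, and have the same $24$
distinct inflection lines.
\end{prop}

\begin{proof}
The curve
$$x^4+y^4+z^4+6m(x^2y^2+y^2z^2+z^2x^2)=0$$
is smooth for $m\ne\pm\frac13,-\frac16$. The curves \eqref{quartics}
correspond to the two roots of $2m^2+5m-1$, which are irrational.

Restricting to the line $z=ux+vy$ gives the binary form with coefficients
\begin{gather*}
c_0=1+6mu^2+u^4,\qquad c_1=uv(u^2+3m),\qquad c_2=u^2v^2+m(1+u^2+v^2),\\
c_3=uv(v^2+3m),\qquad c_4=1+6mv^2+v^4.
\end{gather*}
Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of
$u^2,v^2,w^2$, where $w=-1$. Expanding, we find
\begin{align*}
S&=(1+3m^2)\sigma_1^2-2(1-3m)\sigma_2,\\
T-m\sigma_1S&=(1-3m)^2(1+6m)\sigma_3-4m^3\sigma_1^3.
\end{align*}
If $2m^2+5m-1=0$, then $1+3m^2=\frac52(1-3m)$, and
$$64m^3-(1-3m)^2(1+6m)=(2m^2+5m-1)(5m+1)=0.$$
So for both roots the equations $S=T=0$ become
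$$4\sigma_2=5\sigma_1^2,\qquad16\sigma_3=\sigma_1^3.$$
These are homogeneous in $(u,v,w)$, and force $\sigma_1\ne0$. Scaling so
that $\sigma_1=4$, they say that $u^2,v^2,w^2$ are the roots of
$\theta^3-4\theta^2+20\theta-4$. These roots are nonzero. They are
distinct, because the derivative has no real zero. The six orderings and
the four choices of relative signs give $24$ distinct lines, and a smooth
quartic has no more.
\end{proof}

We do not know whether such pairs exist in any degree $d\ge5$.

\subsection{}\label{exrational}
It remains to prove the last assertion of Theorem~\ref{main}. Nodal cubics
depend on $8$ parameters and their three inflection lines on at most $6$,
which settles the case $(3,0)$.

For the case $(4,0)$, let $\varepsilon^2=-\frac12$, and let
$X_\varepsilon$ be the image of
$$f(t)=(4t^3+\varepsilon:\varepsilon t^4+4t:6t^2).$$
The derivatives of $x/z$ and $y/z$ vanish for $t^3=\varepsilon/2$ and
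$t^3=2/\varepsilon$ respectively, so $f$ is an immersion for
$t\ne0,\infty$. It is also an immersion at $0$ and $\infty$, which are the
only preimages of $(1:0:0)$ and $(0:1:0)$. In particular $X_\varepsilon$
is a rational quartic, smooth at these two points. It does not contain
$(0:0:1)$.

The curve is invariant under $(x:y:z)\mapsto(x:\omega y:\omega^2z)$, where
$\omega$ is a primitive cube root of $1$. This map fixes only the three
coordinate points, so the singular points come in orbits of three. As the
arithmetic genus is $3$ and $f$ is an immersion, they are three nodes.
Thus $X_\varepsilon\in V_{4,0}$. Near $(1:0:0)$ the curve has the
expansion
$$z/x=\tfrac38\,\varepsilon\,(y/x)^2+\cdots,$$
so $X_\varepsilon\ne X_{-\varepsilon}$.

The line $ux+vy+wz=0$ pulls back to the form with coefficients
$(\varepsilon v,u,w,v,\varepsilon u)$. Hence
$$S=(\varepsilon^2-4)uv+3w^2,\qquad
T+\tfrac13wS=\tfrac13(4\varepsilon^2+2)uvw-\varepsilon(u^3+v^3).$$
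For both values of $\varepsilon$, the inflection lines are therefore the
six distinct solutions of
$$2w^2=3uv,\qquad u^3+v^3=0.$$

For any parametrized rational quartic, $S$ is a quadratic form in
$(u,v,w)$ vanishing on the inflection lines. This is the classical fact
that the six lines touch a conic. The form is nondegenerate for
$X_{\pm\varepsilon}$. So, near these two curves, the map assigning to a
curve its inflection lines takes values in the variety $Y$ of sets of six
distinct points on a smooth conic in $\dP$. Both $Y$ and $V_{4,0}$ are
smooth of dimension $11$, and the map is an immersion because
$\deg N(-2Z)=-2$.

It follows that disjoint neighborhoods of $X_\varepsilon$ and
$X_{-\varepsilon}$ map biholomorphically onto the same open subset of $Y$.
Every curve near $X_\varepsilon$ thus shares its inflection lines with a
different curve near $X_{-\varepsilon}$. The curves admitting such a
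companion form a constructible set with nonempty interior, which therefore
contains a dense Zariski open subset of $V_{4,0}$. The proof of
Theorem~\ref{main} is complete.

\end{document}
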